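\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ehr}{Ehr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Equivariant and graded Ehrhart theory of all partial permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Behrend found the Ehrhart polynomial of the partial permutohedron $\P(m,n)$ for $n\ge m-1$. The main result of this paper removes that restriction and refines the count in two ways. For all $m$, $n$ and $t$, it gives the number of integer points of $t\P(m,n)$ which have a prescribed coordinate sum and are fixed by a prescribed permutation of the coordinates. For $n\ge m-1$, a dissection of a cube gives a second formula, which shows that all the fixed polytopes have Ehrhart quasipolynomials with nonnegative coefficients. The main result is then used to prove that the $h^*$-polynomial of $\P(m,n)$ has only real zeros for all but finitely many pairs $(m,n)$.
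\end{abstract}
\maketitle

\section{Introduction}
Let $m$ and $n$ be positive integers, and consider the vectors in $\{0,\ldots,n\}^m$ in which no nonzero value is repeated. Their convex hull is the partial permutohedron $\P(m,n)$ of Heuer and Striker~\cite{HS}. Behrend~\cite{Beh}, confirming a conjecture in~\cite{BC}, proved that
\begin{equation}\label{Beh}
\ehr_{\P(m,n)}(t)=m!\,t^m\,[z^m]\sqrt{1-z}\;e^{(n+1/2+1/t)z-z^2/(4t)}\qquad\text{for }n\ge m-1,
\end{equation}
where $[z^m]$ extracts a power series coefficient.

The symmetric group $\mathfrak S_m$ permutes the integer points of $t\P(m,n)$ and preserves their coordinate sums, so~\eqref{Beh} is the dimension of a graded representation. In this paper the graded character of that representation is determined for all $m$ and $n$.

Fix $\sigma\in\mathfrak S_m$ and a positive integer $t$. Let $\ehr^\sigma_{\P(m,n)}(t)$ be the number of integer points of $t\P(m,n)$ fixed by $\sigma$. Let $I$ be the set of cycles of $\sigma$, and let $\ell_i$ be the length of $i\in I$. For any vector $x$, write $x(S)=\sum_{i\in S}x_i$. For nonempty $B\subseteq I$, set
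\[
g_B=\gcd(\ell_i:i\in B),\qquad v_B=g_B\,\ell(B)^{|B|-2},\qquad
\delta_B=\begin{cases}0,&g_B\text{ even and }t\,\ell(B)/g_B\text{ odd},\\1,&\text{otherwise.}\end{cases}
\]
The notation $\pi\vdash J$ means that $\pi$ is a set partition of $J$, and $N=\binom{n+1}2$ throughout.

\begin{theorem}\label{T1}
For any positive integers $m$, $n$ and $t$, and any $\sigma\in\mathfrak S_m$, let
\begin{equation}\label{main}
R(q)=\sum_{\substack{J\subseteq I\\\ell(J)\le n}}\frac{q^{\,tn\ell(J)-t\binom{\ell(J)}2}}{\prod_{i\in I\setminus J}(1-q^{\ell_i})}\;\sum_{\pi\vdash J}\;\prod_{B\in\pi}\frac{t^{|B|-1}\,v_B\,q^{(1+\delta_B)g_B/2}}{q^{g_B}-1}.
\end{equation}
For $0\le d\le tN$, the number of integer points of $t\P(m,n)$ which are fixed by $\sigma$ and have coordinate sum $d$ is $[q^d]R(q)$. In particular, $\ehr^\sigma_{\P(m,n)}(t)=[q^{tN}]\,R(q)/(1-q)$.
\end{theorem}

In the range of~\eqref{Beh}, there is also a positive expression.

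\begin{theorem}\label{T2}
If $p=n-m+1\ge0$, then $\ehr^\sigma_{\P(m,n)}(t)=\sum_{\pi\vdash I}\prod_{B\in\pi}w(B)$, where
\begin{equation}\label{w}
w(B)=\frac{t^c}2\Bigl((2p+s-1)s^{c-1}-\sum_{j=2}^c(j-2)!\,e_j\,s^{c-j}\Bigr)+\frac{t^{c-1}}2\bigl(s^{c-1}+\delta_Bv_B\bigr).
\end{equation}
Here $c=|B|$, $s=\ell(B)$, and $e_j$ is the $j$th elementary symmetric function of $(\ell_i)_{i\in B}$. The coefficients of $t^c$ and $t^{c-1}$ in~\eqref{w} are nonnegative.
\end{theorem}

The $h^*$-polynomial of $\P(m,n)$ is $h^*(z)=(1-z)^{m+1}\sum_{t\ge0}\ehr_{\P(m,n)}(t)z^t$. Liu and Zhang~\cite{LZ} deduced from~\eqref{Beh} that it has only real zeros if $n\ge m-1$. Their proof goes through magic positivity, which they showed to fail for infinitely many pairs with $n<m-1$. Nevertheless, Theorem~\ref{T1} leads to the following.

\begin{theorem}\label{T3}
For all but finitely many pairs $(m,n)$, the $h^*$-polynomial of $\P(m,n)$ has only real zeros.
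\end{theorem}

Theorem~\ref{T1} will be proved by expressing the count in terms of unbounded polyhedra (see~\eqref{IE}). Each of these either contributes only in degrees above $tN$ (see~\eqref{order}), or is the sum of a zonotope and an orthant (see~\eqref{DJ}). Theorem~\ref{T2} will follow from a quadratic identity (see~\eqref{square}), and Theorem~\ref{T3} from sign alternation at explicit points.

The paper is arranged as follows. Section~\ref{prop} lists the properties of $\P(m,n)$ which are needed, and Section~\ref{conn} describes related results. The theorems are proved in Sections~\ref{P1}--\ref{P3}. Consequences and remaining questions are considered in Section~\ref{disc}.

\section{Properties of $\P(m,n)$}\label{prop}
The following facts are known. See~\cite{Fuj} for submodular functions and~\cite{BR} for Ehrhart theory.
\begin{enumerate}
\item For $\lambda_1\ge\dots\ge\lambda_m\ge\lambda_{m+1}=0$, let $\widehat\Pi(\lambda)$ consist of all $x\in\R_{\ge0}^m$ with $x(S)\le\lambda_1+\dots+\lambda_{|S|}$ for every $S$. Then $\P(m,n)=\widehat\Pi(\lambda)$ with $\lambda_i=\max(n-i+1,0)$, by~\cite[Thms.~5.10 \& 5.11]{HS}. This description will also serve to define $\P(m,n)$ for real $n>0$. The function $f_n(s)=\sum_{i=1}^s\max(n-i+1,0)$ is concave and nondecreasing in $s$. For integer $n$, it equals $ns-\binom s2$ if $s\le n$, and $N$ if $s\ge n$.
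\item There is a Minkowski decomposition $\widehat\Pi(\lambda)=\sum_j(\lambda_j-\lambda_{j+1})A_j$, where $A_j=\{x\in[0,1]^m:\sum x_i\le j\}$. For $|S|=k$, the face on which the inequality for $S$ is an equality is the product of the permutohedron $\Pi(\lambda_1,\ldots,\lambda_k)$ and $\widehat\Pi(\lambda_{k+1},\ldots,\lambda_m)$. The relative volume of $\Pi(k,\ldots,1)$ is $k^{k-2}$.
\item For submodular $F$ with $F(\emptyset)=0$, let $\RR(F)=\{u:u(S)\le F(S)\text{ for all }S\}$. Then $\RR(F+F')=\RR(F)+\RR(F')$. For any $u$, the sets maximizing $u(S)-F(S)$ are closed under union and intersection. Moreover, $K$ is a maximizer as soon as no subset or superset of $K$ gives a larger value. For $u\in\RR(F)$, the maximizers are the \emph{tight} sets, those with $u(S)=F(S)$.
\end{enumerate}

\section{Connections with earlier results}\label{conn}
\begin{enumerate}
\item \emph{Partial permutohedra and parking function polytopes.} Ehrhart polynomials for $n\le3$ are given in~\cite{BC}. Formula~\eqref{Beh} is extended to $(a,b)$-parking function polytopes in~\cite{HLTV}. For general $\widehat\Pi(\lambda)$, a signed sum over Postnikov's draconian sequences is given in~\cite[Cor.~7.6]{LT}; see also~\cite{HLTV}. These results concern the ungraded count with $\sigma$ the identity.
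\item \emph{Permutohedra.} Equivariant Ehrhart theory is due to Stapledon~\cite{Stap}. The fixed polytopes of $\Pi(m,\ldots,1)$ are identified as zonotopes in~\cite{AScV}, and their integer points are counted in~\cite[Thm.~1.1]{ASV}. That count is the case $n=m$, $d=tN$ of Theorem~\ref{T1}. The numbers $v_B$ and the parity condition in $\delta_B$ come from those papers, and Subsection~\ref{small} adapts their use of the zonotope decomposition of Shephard and Stanley.
\item \emph{Graded Ehrhart theory.} For antiblocking polytopes such as $\P(m,n)$, the grading by coordinate sum is that of the $q$-Ehrhart series of Reiner and Rhoades~\cite[Cor.~3.15]{RR}.
\item \emph{Integrated random walks.} The square root in Section~\ref{P2} is a geometric counterpart of the symmetry argument of Sparre Andersen and Sina\u{\i}, as used in~\cite{DK,Vys}.
\end{enumerate}

\section{Proof of Theorem~\ref{T1}}\label{P1}
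The proof has three parts.
\begin{itemize}
\item In Subsection~\ref{remove}, the count is written as a sum over sets $J$ of cycles.
\item In Subsection~\ref{large}, the terms with $\ell(J)>n$ are discarded.
\item In Subsection~\ref{small}, the other terms are evaluated.
\end{itemize}

\subsection{Removal of the nonnegativity conditions}\label{remove}
Encode a $\sigma$-fixed point $x$ by the vector $u\in\R^I$ of its sums over the cycles. Then $x$ is integral exactly when $u\in\Lambda_I$, where $\Lambda_J=\bigoplus_{i\in J}\ell_i\Z$. The largest maximizer of $x(S)-tf_n(|S|)$ is $\sigma$-invariant, so the upper bounds defining $t\P(m,n)$ need only be checked on unions of cycles.

Put $F(S)=tf_n(\ell(S))$, which is submodular and nondecreasing, and let $\RR_J\subseteq\R^J$ be the polyhedron $\RR$ of the restriction of $F$ to subsets of $J$. The required generating polynomial is the sum $Z(q)$ of $q^{u(I)}$ over all nonnegative $u\in\RR_I\cap\Lambda_I$. Define the Laurent series in $q^{-1}$
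\[D_J(q)=\sum_{u\in\RR_J\cap\Lambda_J}q^{u(J)}.\]
If $u_i<0$ for all $i\notin J$, then, by monotonicity of $F$, $u$ lies in $\RR_I$ if and only if its restriction lies in $\RR_J$. Since $-\sum_{j\ge1}q^{-j\ell_i}=1/(1-q^{\ell_i})$, inclusion-exclusion over the negative coordinates gives
\begin{equation}\label{IE}
Z(q)=\sum_{J\subseteq I}\frac{D_J(q)}{\prod_{i\in I\setminus J}(1-q^{\ell_i})}.
\end{equation}

\subsection{Large sets of cycles}\label{large}
It will be shown that, for $J\ne\emptyset$,
\begin{equation}\label{order}
D_J\text{ is a rational function which vanishes at }q=0\text{ to order greater than }F(J).
\end{equation}
The argument uses the partition of $\RR_J\cap\Z^J$ associated with internal activity~\cite{Kal}.

Order $J$ linearly. Given $u\in\RR_J\cap\Z^J$, raise its coordinates in turn, each as far as $\RR_J$ allows. For the resulting vector $\beta$, each index lies in a tight set, so $\beta(J)=F(J)$. Hence only finitely many $\beta$ arise.

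Fix such a $\beta$, and let $T_j$ be its smallest tight set containing $j$. A vector $u$ leads to $\beta$ exactly when $u\le\beta$ and, for each $j$, the vector which agrees with $\beta$ up to position $j$ and with $u$ afterwards has a tight set containing $j$. Any such set is tight for $\beta$, and so contains $T_j$. The condition for $j$ is therefore equivalent to $u_i=\beta_i$ for all $i\in T_j$ with $i>j$.

It follows that the vectors leading to $\beta$ are the $u\le\beta$ which agree with $\beta$ outside a certain set $A$, and that $A$ contains $\min J$. Their contribution to $D_J$ is either zero or
\[\prod_{i\in J\setminus A}q^{\beta_i}\prod_{i\in A}\frac{q^{\beta'_i}}{q^{\ell_i}-1},\]
where $\beta'_i$ is the least multiple of $\ell_i$ greater than $\beta_i$. This proves~\eqref{order}.

Thus~\eqref{IE} is an identity of rational functions, and can be expanded at $q=0$. If $\ell(J)>n$, then $F(J)=tN$, and the term for $J$ has no effect in degrees up to $tN$.

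\subsection{Small sets of cycles}\label{small}
For a lattice $\Lambda$, a compact convex set $K$ and a finite family $X$ of vectors in $\Lambda$,
\begin{equation}\label{zon}
\Bigl|\Lambda\cap\Bigl(K+\sum_{x\in X}[0,x]\Bigr)\Bigr|=\sum_{T}\ind(T)\,\bigl|p_T(\Lambda)\cap p_T(K)\bigr|.
\end{equation}
Here $T$ runs over the linearly independent subfamilies of $X$, $p_T$ is the quotient map by the span of $T$, and $\ind(T)=[\Lambda\cap\R T:\Z T]$. Indeed, adding a segment $[0,x]$ with $x\ne0$ to a compact convex set adds $\ind(\{x\})$ lattice points on each line parallel to $x$ which meets both the set and $\Lambda$. Since indices multiply under successive quotients, \eqref{zon} follows by induction on $|X|$.

Now let $\ell(J)\le n$. For $S\subseteq J$, $F(S)=\sum_{i\in S}F(\{i\})-\sum_{i<j\text{ in }S}t\ell_i\ell_j$. Hence (iii) of Section~\ref{prop} gives
\[
\RR_J=\alpha-\R^J_{\ge0}+\sum_{i<j}\bigl[0,t\ell_i\ell_j(\mathbf e_i-\mathbf e_j)\bigr],\qquad\alpha_i=F(\{i\})-\sum_{j\in J,\,j>i}t\ell_i\ell_j,
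\]
where the $\mathbf e_i$ are unit vectors. Note that $\alpha(J)=F(J)$.

Apply~\eqref{zon}, with $\Lambda=\Lambda_J$, to each slice of $\alpha-\R^J_{\ge0}$ with constant coordinate sum. The independent families are the forests $T$ on $J$. If the components of $T$ form the partition $\pi$, then $p_T(u)=(u(B))_{B\in\pi}$ and $p_T(\Lambda_J)=\bigoplus_Bg_B\Z$. In $\Z^J\cap\R T$, the sublattice $\Z T$ has index $\prod_{ij\in T}t\ell_i\ell_j$, and $\Lambda_J\cap\R T$ has index $\prod_i\ell_i/\prod_Bg_B$. Therefore
\[\ind(T)=\prod_{B\in\pi}t^{|B|-1}g_B\prod_{i\in B}\ell_i^{\deg_T(i)-1}.\]
By the weighted form of Cayley's formula, these indices sum to $\prod_Bt^{|B|-1}v_B$ over the forests with a given $\pi$.

The image of $\alpha-\R^J_{\ge0}$ under $p_T$ is given by the conditions $u(B)\le\alpha(B)$. Modulo $g_B$,
\[\alpha(B)\equiv F(B)\equiv-t\tbinom{\ell(B)}2\equiv(1-\delta_B)g_B/2.\]
So the least multiple of $g_B$ greater than $\alpha(B)$ is $\alpha(B)+(1+\delta_B)g_B/2$. Summing a geometric series for each block gives
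\begin{equation}\label{DJ}
D_J(q)=q^{F(J)}\sum_{\pi\vdash J}\prod_{B\in\pi}\frac{t^{|B|-1}v_B\,q^{(1+\delta_B)g_B/2}}{q^{g_B}-1}.
\end{equation}
Theorem~\ref{T1} follows from~\eqref{IE}, \eqref{order} and~\eqref{DJ}, since $Z$ has degree at most $tN$.

\section{Proof of Theorem~\ref{T2}}\label{P2}
\subsection{Dissection of a cube}
For $S\subseteq J\subseteq I$, let $F_J(S)$ be the sum of the $\ell(S)$ largest of the numbers $tp,t(p+1),\ldots,t(p+\ell(J)-1)$. Let $Q(J)$ count the nonnegative $u\in\Lambda_J\cap\RR(F_J)$, and let $Q^\circ(J)$ count those with no nonempty tight set. Then $Q(I)=\ehr^\sigma_{\P(m,n)}(t)$. For functions on subsets of $I$, write $(X*X')(J)=\sum_{K\subseteq J}X(K)X'(J\setminus K)$.

Put $L=t(2p+\ell(J)-1)$. The map $x\mapsto L-x$ reverses the list of numbers above. Hence, for $K\subseteq J$,
\begin{align}
F_J(K\cup S)-F_J(K)&=F_{J\setminus K}(S)&&\text{for }S\subseteq J\setminus K,\label{up}\\
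F_J(K)-F_J(K\setminus S)&=L\,\ell(S)-F_K(S)&&\text{for }S\subseteq K.\label{down}
\end{align}
There are $U(J)=(L+1)^{|J|}$ points $u\in\Lambda_J$ with $0\le u_i\le L\ell_i$ for all $i$. Classify them by the smallest maximizer $K$ of $u(S)-F_J(S)$. By (iii) of Section~\ref{prop}, \eqref{up} and~\eqref{down}, a point has class $K$ exactly when $(L\ell_i-u_i)_{i\in K}$ is counted by $Q^\circ(K)$ and $(u_i)_{i\in J\setminus K}$ is counted by $Q(J\setminus K)$. Every such pair of vectors occurs, since their $i$th entries are automatically at most $L\ell_i$. Thus $U=Q^\circ*Q$.

Next, classify the points counted by $Q(J)$ by their largest tight set $K$. The restriction to $J\setminus K$ is an arbitrary point counted by $Q^\circ(J\setminus K)$. The restriction to $K$ is an arbitrary point of $\Lambda_K$ with $u(S)\le F_J(S)$ for $S\subseteq K$ and equality for $S=K$; such a point is automatically nonnegative. Up to a translation by an integer multiple of $(\ell_i)_{i\in K}$, these last points are counted by $\lim_{q\to\infty}q^{-F(K)}D_K(q)$, taken for any $n\ge\ell(K)$. By~\eqref{DJ}, their number is
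\[Y(K)=\sum_{\pi\vdash K}\prod_{B\in\pi}\delta_Bt^{|B|-1}v_B.\]
Thus $Q=Y*Q^\circ$, and so
\begin{equation}\label{square}
Q*Q=Y*U.
\end{equation}

\subsection{Extraction of the square root}
Identify a set function $X$ with $\sum_JX(J)\prod_{i\in J}z_i$, where $z_i^2=0$. Then $*$ is multiplication, and $(\exp X)(J)=\sum_{\pi\vdash J}\prod_{B\in\pi}X(B)$ if $X(\emptyset)=0$. By~\eqref{square}, $Q=\exp w$ with $w=(\log Y+\log U)/2$. Here $(\log Y)(B)=\delta_Bt^{c-1}v_B$, in the notation of~\eqref{w}.

With $y=(2p-1)t+1$, the number $U(J)=(y+t\ell(J))^{|J|}$ is a weighted count of maps $J\to J\cup\{0\}$, in which an arrow to $0$ has weight $y$ and an arrow to $j$ has weight $t\ell_j$. On deleting $0$, each component is a rooted tree or contains one directed cycle. By Cayley's formula, the forests on $B$ with root set $K$ have total weight $t^{c-|K|}\ell(K)s^{c-|K|-1}$. Hence $(\log U)(B)=y(ts)^{c-1}+t^c\kappa$, where summing over the length $j$ of the cycle gives
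\[
\kappa=\sum_{j=1}^c(j-1)!\,\bigl(se_j-(j+1)e_{j+1}\bigr)s^{c-j-1}=s^c-\sum_{j=2}^c(j-2)!\,e_js^{c-j}.
\]
This proves~\eqref{w}. The coefficient of $t^c$ there is $((2p-1)s^{c-1}+\kappa)/2$. It is nonnegative, because the cycles of length $1$ already contribute $s^{c-2}\sum_{i\in B}\ell_i^2\ge s^{c-1}$ to $\kappa$.

\section{Proof of Theorem~\ref{T3}}\label{P3}
For $n=1$, $h^*=1$, and for $n\ge m-1$, real-rootedness is proved in~\cite{LZ}. It is therefore assumed that $2\le n\le m-2$ and that $m$ is sufficiently large. The letters $C$ and $\varepsilon$ denote positive absolute constants, which may change from line to line. All estimates as $m\to\infty$ are uniform in the other parameters.
\begin{itemize}
\item In Subsection~\ref{red}, the theorem is reduced to a sign condition.
\item In Subsection~\ref{thin}, the case $n\le m^{0.96}$ is handled by comparison with a simplex.
\item In Subsections~\ref{coef} and~\ref{fat}, the case $n>m^{0.96}$ is handled by comparison with the leading term.
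\end{itemize}

\subsection{Reduction to a sign condition}\label{red}
Let $\phi(k,c)$ be the number of forests with $k$ labelled vertices and $c$ components, and let $N_k=\binom{n-k+1}2$. Theorem~\ref{T1} shows that $E=\ehr_{\P(m,n)}$ is
\begin{equation}\label{E}
E(t)=\sum_{k=0}^{n-1}\binom mk\sum_{c=0}^k(-1)^c\phi(k,c)\,t^{k-c}\binom{N_kt+m-k}{m-k+c}.
\end{equation}
For a polynomial $P$ and real $s$, let $G_P(s)$ be the value at $z=-e^{-s}$ of the rational function $\sum_{t\ge0}P(t)z^t$. Then $G_E(s)$ has the sign of $h^*(-e^{-s})$.

The polytope $t\P(m,n)$ has no interior integer point unless $Nt\ge m+1$. Hence $\deg h^*\le D=\lfloor(m+1)(1-1/N)\rfloor$. Since $h^*(0)=1$, it suffices to find $s_1>\dots>s_{D-1}$ with
\begin{equation}\label{sign}
(-1)^jG_E(s_j)>0.
\end{equation}
Indeed, this gives $D-1$ real zeros, which leaves no room for a nonreal pair.

\subsection{Signs for small $n$}\label{thin}
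Let $n\le m^{0.96}$, and put $E_0(t)=\binom{Nt+m}m$, $\rho=e^{-s/N}$ and $\omega=e^{\pi\ii/N}$. As $\rho$ increases from $0$ to $\infty$, the argument of $(1-\rho\omega)^{-1}$ increases from $0$ to $\pi-\pi/N$. For $1\le j\le D-1$, define $s_j$ by requiring this argument to be $\psi=\pi j/(m+1)$.

Fix $s=s_j$. Then $\rho=\sin\psi/\sin(\psi+\pi/N)\le1/\sin(\pi/(m+1))\le m$. With $H=|1-\rho\omega|^{-m-1}$, condition~\eqref{sign} will follow from
\begin{equation}\label{two}
(-1)^jG_{E_0}(s)\ge\frac H{2N^2}\qquad\text{and}\qquad G_{E-E_0}(s)=o\Bigl(\frac H{N^2}\Bigr).
\end{equation}

\smallskip\noindent\emph{The main term.} A variation diminishing argument, in the spirit of~\cite{MSW}, is used. The real sequence
\[X_l=\frac{(-1)^j}N\sum_{\zeta^N=-1}\zeta^{-l}(1-\rho\zeta)^{-m-1}\]
satisfies $X_{l+N}=-X_l$, $X_0=(-1)^jG_{E_0}(s)$ and $\sum_{l=0}^{N-1}X_l\omega^l=H$.

The operation $x_l\mapsto x_l-\rho x_{l-1}$ cannot decrease the number of cyclic sign changes of a periodic sequence, since it preserves the sign of the first entry of each run. Applied $m$ times to $X$, it gives the antiperiodic sequence equal to $(-1)^j\rho^l/(1+\rho^N)$ for $0\le l<N$. The differences of that sequence have two sign changes in a period $2N$, so the same holds for the differences of $X$. Hence $a_h=(X_{h-1}-X_h)/2$ is nonnegative for some $N$ consecutive values of $h$. Summing over these values, $X=\sum a_h\chi^h$, where $\chi^h$ is the antiperiodic sequence equal to $1$ for $h-N\le l<h$. With $\alpha_h=\pi(2h-N-1)/(2N)$, this gives
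\[
\sum a_he^{\ii\alpha_h}=H\sin\frac\pi{2N},\qquad X_0=\sum a_h\sgn\cos\alpha_h.
\]
The $\alpha_h$ span an arc of length $\pi-\pi/N$, which contains $0$ modulo $2\pi$ by the first equation. After negating all of them if necessary, they lie modulo $2\pi$ in $[-x,\pi-x]$, with $0\le x\le\pi/2-\pi/(2N)$. On this interval
\[\sgn\cos\alpha\ge\tan(\pi/4-x/2)\cos\alpha-\sin\alpha,\]
because the right side exceeds $1$ only on $(-\pi/2,-x)$ and is at most $-1$ on $[\pi/2,\pi-x]$. Therefore $X_0\ge H\tan\frac\pi{4N}\sin\frac\pi{2N}\ge H/(2N^2)$.

\smallskip\noindent\emph{The error for $\rho\ge m^{-0.01}$.} Let $1\le k<n$, $M=N_k$ and $w=s+\pi\ii$. The generating function of $t^{k-c}\binom{Mt+m-k}{m-k+c}$ is the average, over all $\xi$ with $\xi^M=z$, of
\[\Bigl(\frac\xi M\frac d{d\xi}\Bigr)^{k-c}\frac{v^c}{(1-\xi)^{m-k+1}},\qquad v=\frac\xi{1-\xi}.\]
Since $\xi\,dv/d\xi=v+v^2$, this expression is $(1-\xi)^{k-m-1}$ times a polynomial in $v$ of degree at most $k$, with nonnegative coefficients of sum at most $(3m)^k$. For $z=-e^{-s}$, $|v|\le M$ and $|1-\xi|\ge|1-e^{-w/M}|$. So the terms of~\eqref{E} with this $k$ contribute at most $m^{Ck}|1-e^{-w/M}|^{k-m-1}$ to $|G_{E-E_0}(s)|$.

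For $0<x\le1/3$, the integral $\int_0^1e^{\eta wx}d\eta$ has argument in $[0,\pi/3]$ and modulus at most $\max(1,e^{sx})$. Hence
\[
x\frac d{dx}\log|1-e^{-wx}|=\operatorname{Re}\Bigl(\int_0^1e^{\eta wx}d\eta\Bigr)^{-1}\ge\tfrac12\min(1,\rho^{Nx}).
\]
This is positive, and is at least $m^{-0.02}/2$ for $x\le2/N$. Since $\log(N/M)\ge k/n$, integration gives, for $M\ge3$,
\begin{equation}\label{gain}
|1-e^{-w/M}|\ge|1-\rho\omega|\exp(\varepsilon m^{-0.02}k/n).
\end{equation}
The only other case is $M=1$. Here $|1-e^{-w}|\ge(1+e^{-s/3})^{1/2}|1-e^{-w/3}|$. This gives~\eqref{gain} directly if $N=3$, and after integration from $1/N$ to $1/3$ if $N\ge6$. Since $|1-\rho\omega|\le m+1$, it follows that
\[|G_{E-E_0}(s)|\le H\sum_{k\ge1}m^{Ck}\exp(-\varepsilon km^{0.02})=o(H/N^2).\]

\smallskip\noindent\emph{The error for $\rho<m^{-0.01}$.} The difference $E_0(t)-E(t)$ counts the $x\in\Z_{\ge0}^{m+1}$ with sum $|x|=Nt$ for which $x(K)>tf_n(k)$ for some $K\subseteq\{1,\ldots,m\}$ of size $k<n$. For such a point, $t\ge1$ and $k\ge1$. Since $f_n(k)\ge k(n+1)/2$,
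\[x(K)\ge\tfrac38k(n+1)+|x|/(4n).\]
Put $y=1/(2\rho)$. Bounding $\rho^{|x|}$ by $\rho^{|x|}y^{x(K)-3k(n+1)/8-|x|/(4n)}$, and summing over all $x$ and $K$, gives
\[
|G_{E-E_0}(s)|\le\bigl(1-\rho y^{-1/(4n)}\bigr)^{-m-1}\sum_{k=1}^{n-1}b^k,\qquad b=2my^{-3(n+1)/8}.
\]
For large $m$, $y\ge16^4$, so $y^{-1/(4n)}\le1-1.5/n$. Also, since $1-\cos(\pi/N)\le1/n$,
\[|1-\rho\omega|\le1-\rho+\frac{\rho(1-\cos(\pi/N))}{1-\rho}\le1-\rho+\frac{1.1\rho}n.\]
Therefore $|G_{E-E_0}(s)|\le He^{-m\rho/(3n)}\sum_{k=1}^{n-1}b^k$. If $n\ge1000$ or $\rho\le m^{-0.95}$, then $N^2b=o(1)$. Otherwise, the exponential is at most $\exp(-\varepsilon m^{0.05})$, while $N^2\sum b^k\le m^C$. This completes the proof of~\eqref{two}.

\subsection{Coefficient bounds}\label{coef}
Put $\theta=m/n$ and $E(t)=\sum_ic_it^{m-i}$, so that $V=c_0$ is the volume. It will be shown that
\begin{equation}\label{cb}
|c_i|\le(C\theta^2)^i\,V.
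\end{equation}
Let $V(\mu,\nu)$ be the volume of $\P(\mu,\nu)$ for integer $\mu\le m$ and real $\nu>0$, with $V(0,\nu)=1$. Three inequalities are needed, for $\delta>0$:
\begin{gather}
V(\mu,n+\delta)\le e^{2\theta\delta}V(\mu,n),\qquad V(\mu-1,n)\le\frac{em}N\,V(\mu,n),\label{v1}\\
\sum_{k<\nu}\binom\mu k\phi(k,c)\,V(\mu-k,\nu-k)\le\delta^{-c}\,V(\mu,\nu+\delta).\label{v2}
\end{gather}
The first holds because the derivative of $\log f_\nu(s)$ in $\nu$ is at most $2/\nu$. The second follows from the inclusion $(1-1/m)\P(\mu-1,n)\times[0,N/m]\subseteq\P(\mu,n)$, which holds because $N_s\le m(n-s)$ for $s\le n$.

For~\eqref{v2}, note that $f_\nu(k)$ increases with $\nu$ at rate $k$ if $k<\nu$, and never decreases. The facet volumes in (ii) of Section~\ref{prop} therefore give, almost everywhere,
\[\frac{\partial V(\mu,\nu)}{\partial\nu}\ge\sum_{1\le k<\nu}\binom\mu kk^{k-2}\,V(\mu-k,\nu-k).\]
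The case $c=0$ of~\eqref{v2} is monotonicity. For $c\ge1$, integrate this inequality from $\nu$ to $\nu+\delta$, and apply the case $c-1$ inside the integral. The factor $1/c$ from integration cancels the $c$ choices of a distinguished component.

Next, for a positive integer $\nu$, define the polynomial
\[
W_{\mu,\nu}(y)=\sum_{k<\nu,\;k\le\mu}\binom\mu k\sum_c(-1)^c\phi(k,c)\frac{\bigl(y+\binom{\nu-k+1}2\bigr)^{\mu-k+c}}{(\mu-k+c)!}.
\]
Let $-1\le y\le0$. By the graded count in Theorem~\ref{T1} with $t\to\infty$, $W_{\mu,\nu}(y)$ is the volume of the part of $\P(\mu,\nu)$ with coordinate sum at most $\binom{\nu+1}2+y$. This part is the whole polytope if $\mu<\nu$. Otherwise it is $A_1+\dots+A_{\nu-2}+(1-y)A_{\nu-1}+(1+y)A_\nu$. Since mixed volumes are nonnegative, and $\P(\mu,\nu)+\delta A_{\nu-1}+\delta A_\nu\subseteq\P(\mu,\nu+2\delta)$,
\begin{equation}\label{v3}
|W^{(r)}_{\mu,\nu}(0)|\le r!\,\delta^{-r}\,V(\mu,\nu+2\delta).
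\end{equation}

Now let $u=1/t$, $\partial=d/dy$ and $\tau(x)=x/(1-e^{-x})$. The Todd operator identity $\binom{y+d}d=\tau(\partial)^{d+1}y^d/d!$, together with $\tau(-x)=e^{-x}\tau(x)$, gives
\[
t^{-a-c}\binom{ty+a}{a+c}=\tau(u\partial)^{a+1}\tau(-u\partial)^c\frac{y^{a+c}}{(a+c)!}.
\]
Insert this into~\eqref{E} with $a=m-k$, write $\tau(\pm u\partial)=1\pm\gamma_\pm\partial$, and expand $\tau(u\partial)^a$ and $\tau(-u\partial)^c$ binomially. Using $\binom c{c'}\phi(k,c)=\sum_{k'}\binom k{k'}\phi(k',c')\phi(k-k',c-c')$, and renaming indices, gives
\[
t^{-m}E(t)=\sum_{j,c}\,\sum_{k<n}\binom mj\binom{m-j}k\phi(k,c)\;\tau(u\partial)\gamma_+^j\gamma_-^c\,W_{m-j-k,\,n-k}(y)\Big|_{y=0}.
\]
By Cauchy's estimate on the unit circle, $\tau(u\partial)\gamma_+^j\gamma_-^c$ is $u^{j+c}$ times a power series in $u\partial$ whose coefficients have modulus at most $C^{j+c+1}$. Hence, for $i\ge1$, \eqref{v3} and~\eqref{v2} give
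\[|c_i|\le C^i\sum_{j+c+r=i}m^j\,r!\,\delta^{-r-c}\,V(m-j,n+3\delta).\]
Take $\delta=i/\theta$. Then $r!\,\delta^{-r-c}\le\theta^{r+c}$, and~\eqref{v1} gives $m^jV(m-j,n+3\delta)\le e^{6i}(2e\theta^2)^jV$. This proves~\eqref{cb}.

\subsection{Signs for large $n$}\label{fat}
Let $n>m^{0.96}$, so that $\theta^2<m^{0.08}$. Take $s_j=\pi\cot(\pi j/(m+1))$ for $1\le j\le m$, and fix $s=s_j$.

\smallskip\noindent\emph{The case $|s|\le m^{2/3}$.} Put $w_l=s+(2l+1)\pi\ii$. The classical partial fraction expansion associated with the Eulerian polynomials is
\begin{equation}\label{pf}
G_{t^d}(s)=2\,d!\,\operatorname{Re}\sum_{l\ge0}w_l^{-d-1}\qquad\text{for }d\ge1.
\end{equation}
The number $w_0^{m+1}$ is real with sign $(-1)^j$, and $|w_l|^2\ge|w_0|^2+4\pi^2l^2$. In $\sum_{l\ge1}(w_0/w_l)^{m+1}$, the terms with $l>|w_0|m^{-0.4}$ therefore total $O(|w_0|e^{-m^{0.2}})=o(1)$. For the other terms,
\[\arg(w_l/w_0)=2l\arctan(\pi/s)+O(m^{-1.2}).\]
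Since $(m+1)\arctan(\pi/s)\in\pi\Z$, these terms have positive real part. Thus $(-1)^jG_{t^m}(s)\ge m!\,|w_0|^{-m-1}$.

Comparing~\eqref{pf} with an integral gives
\[|G_{t^{m-i}}(s)|\le C\,(m-i)!\,|w_0|^{i-m-1}\bigl(1+|w_0|/\sqrt{m-i+1}\bigr).\]
This also holds for $i=m$, as $0<G_1<1$. Now use~\eqref{cb}, $(m-i)!/m!\le(e/m)^i$ and $i(m-i+1)\ge m$. The ratio of $|G_E(s)-VG_{t^m}(s)|$ to $|VG_{t^m}(s)|$ is then at most
\[Cm^{1/6}\sum_{i\ge1}\sqrt i\,\bigl(C\theta^2m^{-1/3}\bigr)^i=o(1),\]
and~\eqref{sign} follows.

\smallskip\noindent\emph{The case $|s|>m^{2/3}$.} Write $\P=\P(m,n)$ and $\eta=m/N=o(1)$. Concavity of $f_n$ gives $[0,1]^m\subseteq\eta\P$. For real $t>0$, the cubes $x+[0,1)^m$ based at the integer points of $t\P$ cover $t\P$ and lie in $(t+\eta)\P$. Also, adding $(1,\ldots,1)$ maps $(t-2\eta)\P$ into the interior of $t\P$. By Ehrhart reciprocity, for integers $t\ge1$,
\[(t-2\eta)^mV\le(-1)^mE(-t)\le E(t)\le(t+\eta)^mV.\]
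So both middle quantities are of the form $Vt^me^{O(\theta^2)}$.

If $s>0$, then $j=O(m^{1/3})$ and $s=m/j+O(1/j)$. In $G_E(s)=\sum_t(-1)^tE(t)e^{-st}$, the modulus of the ratio of a term with $t\ge1$ to the term with $t=j$ is
\[
\exp\Bigl(O(\theta^2+|t-j|)-m\bigl(t/j-1-\log(t/j)\bigr)\Bigr).
\]
For $t\ne j$, this is at most $\exp(-\varepsilon m^{1/3}|t-j|)$, because $t/j-1-\log(t/j)\ge\varepsilon|t-j|/j^2$. The term with $t=0$ is also negligible, since $V\ge\eta^{-m}$. Hence $G_E(s)$ has sign $(-1)^j$.

If $s<0$, then $s=-s_{m+1-j}$, and $G_E(s)=\sum_{t\ge1}(-1)^{m+1+t}|E(-t)|e^{st}$. By the same estimate, the term with $t=m+1-j$ dominates, and it has sign $(-1)^j$. This completes the proof of Theorem~\ref{T3}.

\section{Discussion}\label{disc}
\begin{enumerate}
\item For $\sigma$ the identity, $Y$ and $U$ have exponential generating functions $e^{(T-T^2/2)/t}$ and $e^{(2p-1+1/t)T}/(1-T)$, where $T=tze^T$. The square root of their product is the series from which~\eqref{Beh} is obtained in~\cite{Beh} by Lagrange inversion. Thus~\eqref{square} proves~\eqref{Beh} without Postnikov's theorem, and explains its square root.
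\item For $n\ge m-1$, Theorem~\ref{T2} shows that $\ehr^\sigma_{\P(m,n)}$ is a polynomial if all cycles of $\sigma$ are odd. Otherwise its period is exactly $2$, since its two constituents have constant terms $1$ and $0$. No such bound holds for all $n$: for $n=1$ and $\sigma$ an $m$-cycle, the count is $\lfloor t/m\rfloor+1$.
\item Let $a_m$ and $y_m$ be the numbers of $\mathfrak S_m$-orbits of integer points of $t\P(m,m+p-1)$ and $t\Pi(m,\ldots,1)$, where $a_0=y_0=1$ and $\P(1,0)$ is a point. Averaging~\eqref{square} over $\sigma$ gives
\[\Bigl(\sum_{m\ge0}a_mz^m\Bigr)^2=\Bigl(\sum_{m\ge0}y_mz^m\Bigr)\sum_{m\ge0}\binom{m+t(2p+m-1)}mz^m.\]
For $t=1$ and $p=0$, $y_m$ counts tournament score sequences, and $a_m=1,1,2,6,19,\ldots$ counts the orbits in the parking function polytope.
\item The proof of Theorem~\ref{T2} requires only that $pt$, rather than $p$, be a nonnegative integer. It therefore applies to all dilates of the $(a,b)$-parking function polytopes of~\cite{HLTV}, which are translates of $b\,\P(m,m-1+(a-1)/b)$.
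\item By Theorem~\ref{T3}, the $h^*$-vector of $\P(m,n)$ is log-concave and unimodal with at most finitely many exceptions. The threshold for $m$ has not been computed, and the proof does not decide whether there are any exceptions to Theorem~\ref{T3}. It is natural to expect that there are none.
\end{enumerate}

\end{document}
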